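\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\bz}{\overline z}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of improved H\"older regularity]{A short proof of improved H\"older regularity\\ for the autonomous Beltrami equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astala, Clop, Faraco, J\"a\"askel\"ainen and Koski proved that the derivatives of solutions to an autonomous Beltrami equation are H\"older continuous with an exponent larger than $1/K$. We give a short and elementary proof, based on one algebraic identity and a monotonicity formula. It leads directly to the optimal exponent $3/(2K+1)$, which Huang and Zhu recently obtained by Fourier--Mellin analysis.
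\end{abstract}

\maketitle

\section{Introduction}

This note concerns the regularity of solutions to the autonomous Beltrami equation
\begin{equation}\label{auto}
f_{\bz}=\cH(f_z)\qquad\text{a.e. in a domain }\Omega\subset\C,
\end{equation}
where the field $\cH:\C\to\C$ is only assumed to satisfy
\begin{equation}\label{lip}
|\cH(\zeta_1)-\cH(\zeta_2)|\le k\,|\zeta_1-\zeta_2|,\qquad \zeta_1,\zeta_2\in\C,
\end{equation}
for some $0\le k<1$. Throughout, $K=\frac{1+k}{1-k}$.

Differentiating the equation produces $K$-quasiregular maps, see \cite{Sverak}, \cite{ACFJK17}, so Morrey's theorem \cite{Morrey} places every solution in $C^{1,1/K}_{\loc}$. Astala, Clop, Faraco, J\"a\"askel\"ainen and Koski \cite[Theorem 1]{ACFJK20} discovered that $1/K$ can be raised to
\[
\alpha_K=\min\left\{\frac{4}{3K+1},\,\frac{K+1}{3K-1}\right\},
\]
and conjectured that the best exponent is $\frac{3}{2K+1}$. Huang and Zhu \cite{HZ} have since confirmed the conjecture. Our purpose is to give one short proof of both results.

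\begin{thm}\label{main}
If $\cH$ satisfies \eqref{lip}, then every solution $f\in W^{1,2}_{\loc}(\Omega,\C)$ of \eqref{auto} belongs to $C^{1,\gamma}_{\loc}(\Omega,\C)$, where
\begin{equation}\label{gamma}
\gamma=\frac{3}{2K+1}=\frac{3(1-k)}{3+k}\ \ge\ \alpha_K.
\end{equation}
In particular, $f\in C^{1,\alpha_K}_{\loc}(\Omega,\C)$.
\end{thm}

The idea is as follows. The pair $(\sqrt k\,f_z,\,f_{\bz})$ satisfies the distortion inequality of a $K$-quasiregular map. When Morrey's argument for this pair is written in Fourier series on circles, a frequency $n\ge1$ allows the exponent $n/K$. Since $\gamma<2/K$, only the frequency $1$ is an obstacle. But $f_z$ and $f_{\bz}$ are derivatives of the same function, and this ties their two coefficients of frequency $1$ to coefficients of frequencies $-1$ and $3$, where there is room to spare. One of these ties is an equality. The other is an ordinary differential equation, which we exploit by adding a single square to the energy.

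\smallskip

From \cite{ACFJK20} we take the energy density $j_f$, the relation $A_{-1}=B_1$ below, and the use of Fourier series in Morrey's argument. That technique appears earlier in the work of Baernstein and Kovalev \cite{BK} on quasiregular gradient mappings. The proof in \cite{ACFJK20} first shows that $f_z$ is quasiregular and estimates the quotients $f_{z\bz}/f_{zz}$ and $f_{\bz\bz}/f_{zz}$. It then combines two pointwise bounds with a Poincar\'e inequality whose constant changes form at $k=\frac14$. Here those estimates are replaced by the factorization in Lemma \ref{distortion}, all $0<k<1$ are treated alike, and no theorem on quasiregular maps is used.

The proof in \cite{HZ} computes the Fourier--Mellin symbol of a weighted quadratic form and derives weighted estimates for every exponent below $\gamma$. The endpoint is then reached by determining the sign of a boundary flux near the centre of the disc. That paper identifies the second angular mode of $f$ as the critical one, and our added square plays the role of its flux. Being a square, it has a sign from the start, so neither the transform nor the subcritical estimates are needed. Correcting a scaled energy by a boundary term is also familiar from the monotonicity formula of Weiss \cite{Weiss}.

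\smallskip

Beyond basic facts on Sobolev spaces, the only result we quote is Morrey's Dirichlet growth lemma. The argument is confined to $L^2$, and does not address the question raised in \cite{ACFJK20} of the optimal integrability of $D^2f$.

\section{Second derivatives}

For a Sobolev map $w$ we write $\partial_ew$ for the derivative in the direction of a unit vector $e$, and
\[
|Dw|=\max_{|e|=1}|\partial_e w|=|w_z|+|w_{\bz}|,\qquad J_w=|w_z|^2-|w_{\bz}|^2 .
\]
The equation is used only through the following standard fact, cf. \cite[Proposition 2.1]{ACFJK17}.

\begin{prop}\label{second}
Under the assumptions of Theorem \ref{main}, $f\in W^{2,2}_{\loc}(\Omega,\C)$ and
\begin{equation}\label{hyp}
|Df_{\bz}|\le k\,|Df_z|\qquad\text{a.e. in }\Omega.
\end{equation}
\end{prop}

\begin{proof}
Fix a unit vector $e$ and a real $\eta\in C_0^\infty(\Omega)$, and for small $t\ne0$ put $F(z)=\bigl(f(z+te)-f(z)\bigr)/t$. By \eqref{lip} we have $|F_{\bz}|\le k|F_z|$. As $\eta F$ has compact support, $\|(\eta F)_z\|_2=\|(\eta F)_{\bz}\|_2$, and hence
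\[
(1-k)\,\|\eta F_z\|_2\le 2\,\|\eta_zF\|_2 .
\]
The right side stays bounded as $t\to0$. Thus the difference quotients $F_z$ and $F_{\bz}$ of $f_z$ and $f_{\bz}$ are bounded in $L^2_{\loc}$. It follows that $f\in W^{2,2}_{\loc}$, and that these quotients converge in $L^2_{\loc}$ to $\partial_ef_z$ and $\partial_ef_{\bz}$. In the limit, $|\partial_ef_{\bz}|\le k|\partial_ef_z|\le k|Df_z|$ a.e. Now take the supremum over a countable dense set of directions $e$.
\end{proof}

Following \cite{ACFJK20}, set
\[
j_f=k\,J_{f_z}+J_{f_{\bz}}.
\]
The next inequality is a symmetric variant of \cite[Lemma 13]{ACFJK20}.

\begin{lem}\label{distortion}
If $f\in W^{2,2}_{\loc}(\Omega,\C)$ satisfies \eqref{hyp}, then
\[
k\,|Df_z|^2+|Df_{\bz}|^2\le K j_f\qquad\text{a.e. in }\Omega.
\]
\end{lem}

\begin{proof}
Let $a=|f_{zz}|$, $b=|f_{z\bz}|$ and $c=|f_{\bz\bz}|$. Then $|Df_z|=a+b$, $|Df_{\bz}|=b+c$ and $j_f=ka^2+(1-k)b^2-c^2$. Expanding both sides shows that
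\[
(1+k)j_f-(1-k)\bigl[k(a+b)^2+(b+c)^2\bigr]=2(ka+c)\bigl[k(a+b)-(b+c)\bigr],
\]
and the last bracket is nonnegative by \eqref{hyp}.
\end{proof}

\section{A monotonicity formula}

Let $f\in W^{2,2}_{\loc}(\Omega,\C)$; by the Sobolev embedding we may take $f$ continuous. Fix a disc $\D(z_0,R)\Subset\Omega$, and write $\D_r=\D(z_0,r)$ and $z=z_0+re^{i\varphi}$.

If $w\in W^{1,2}(\D_R,\C)$ has the Fourier expansion $\sum_{n\in\Z}w_n(r)e^{in\varphi}$, then for almost every $r<R$,
\begin{equation}\label{parseval}
\frac1\pi\int_{\D_r}J_w\,dm=\sum_{n\in\Z} n|w_n|^2,\qquad
\frac{r^2}{2\pi}\int_0^{2\pi}|Dw|^2\,d\varphi\ge\sum_{n\in\Z} n^2|w_n|^2 .
\end{equation}
For smooth $w$ this is Parseval's identity, combined with Green's formula $\int_{\D_r}J_w\,dm=\frac1{2i}\int_0^{2\pi}\overline w\,\partial_\varphi w\,d\varphi$ and with $|\partial_\varphi w|\le r|Dw|$. The general case follows since a subsequence of smooth approximations converges in $W^{1,2}$ on almost every circle.

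Denote by $A_n(r)$, $B_n(r)$ and $C_n(r)$ the Fourier coefficients of $f_z$, $f_{\bz}$ and $f$, respectively. They are locally absolutely continuous on $(0,R]$. Comparing coefficients in
\[
\partial_rf=e^{i\varphi}f_z+e^{-i\varphi}f_{\bz},\qquad
\partial_\varphi f=ir\bigl(e^{i\varphi}f_z-e^{-i\varphi}f_{\bz}\bigr)
\]
gives $C_n'=A_{n-1}+B_{n+1}$ and $nC_n/r=A_{n-1}-B_{n+1}$. We need only $n=0$ and $n=2$. In terms of the function $u(r)=2C_2(r)/r$, these cases give
\begin{equation}\label{ties}
A_{-1}=B_1,\qquad u=A_1-B_3,\qquad ru'=A_1+3B_3 .
\end{equation}

\begin{lem}\label{monotone}
Suppose that $f$ satisfies \eqref{hyp} with $0<k<1$, and let $\gamma$ be as in \eqref{gamma}. Then
\[
\Phi(r)=r^{-2\gamma}\left(\frac K\pi\int_{\D_r}j_f\,dm+\frac{3k}{3+k}\,|u(r)|^2\right)
\]
is nondecreasing on $(0,R]$.
\end{lem}

\begin{proof}
Since $\Phi$ is locally absolutely continuous, it suffices to show that $\Phi'\ge0$ almost everywhere. Put $E(r)=\frac K\pi\int_{\D_r}j_f\,dm$, so that $\frac r2E'=\frac{r^2}{2\pi}\int_0^{2\pi}Kj_f\,d\varphi$. Lemma \ref{distortion} and \eqref{parseval}, applied to $f_z$ and $f_{\bz}$, give
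\[
\frac r2E'-\gamma E\ \ge\ \sum_{n\in\Z}n(n-K\gamma)\bigl(k|A_n|^2+|B_n|^2\bigr).
\]
Here $K\gamma=1+\frac{2k}{3+k}$ lies between $1$ and $2$. Hence the only term that can be negative is the one with $n=1$, which equals $-\frac{2k}{3+k}\bigl(k|A_1|^2+|B_1|^2\bigr)$. The term $n=-1$ is at least $k|A_{-1}|^2=k|B_1|^2$, so it absorbs the part with $B_1$. The term $n=3$ is at least $\frac{18}{3+k}|B_3|^2$. Therefore, with $v=kA_1+3B_3$,
\[
\frac r2E'-\gamma E\ \ge\ \frac{2}{3+k}\bigl(9|B_3|^2-k^2|A_1|^2\bigr)
=\frac{2}{3+k}\,\Re\bigl[\,\overline v\,(3B_3-kA_1)\bigr].
\]
On the other hand, \eqref{ties} and \eqref{gamma} give
\[
ru'-\gamma u=(1-\gamma)A_1+(3+\gamma)B_3=\frac{4}{3+k}\,v .
\]
Combining the last two displays, we obtain
\begin{align*}
\frac12\,r^{1+2\gamma}\,\Phi'
&=\frac r2E'-\gamma E+\frac{3k}{3+k}\,\Re\bigl[\,\overline u\,(ru'-\gamma u)\bigr]\\
&\ge\frac{2}{3+k}\,\Re\Bigl[\,\overline v\,\Bigl(3B_3-kA_1+\frac{6k}{3+k}(A_1-B_3)\Bigr)\Bigr]\\
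&=\frac{2(3-k)}{(3+k)^2}\,|v|^2\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

We can now state the regularity result. Maps with $K$-quasiregular directional derivatives satisfy \eqref{hyp}, so it also contains \cite[Theorem 14]{ACFJK20}.

\begin{thm}\label{general}
Every $f\in W^{2,2}_{\loc}(\Omega,\C)$ satisfying \eqref{hyp} with $0\le k<1$ belongs to $C^{1,\gamma}_{\loc}(\Omega,\C)$, where $\gamma=\frac3{2K+1}$.
\end{thm}

\begin{rem}
The example $f(z)=z^2|z|^{\gamma-1}$ of \cite[Remark 15]{ACFJK20} shows that for $k>0$ the exponent cannot be improved, and it explains the choices made above. For this map
\[
f_z=\frac{6}{3+k}\,r^\gamma e^{i\varphi},\qquad f_{\bz}=-\frac{2k}{3+k}\,r^\gamma e^{3i\varphi},
\]
so it solves \eqref{auto} with the $k$-Lipschitz field $\cH(\zeta)=-\frac k3\,\zeta^3/|\zeta|^2$. On circles centred at the origin only $A_1$ and $B_3$ are present, $v$ vanishes, and $\Phi$ is constant.
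\end{rem}

\begin{proof}[Proof of Theorem \ref{general}]
If $k=0$, then $f_{\bz}$ is constant and $f$ is smooth by Weyl's lemma, so assume $k>0$. Let $X\subset\Omega$ be compact, and fix $R>0$ smaller than the distance from $X$ to $\partial\Omega$. For $z_0\in X$ and $0<r\le R$, Lemmas \ref{distortion} and \ref{monotone} give
\[
\int_{\D(z_0,r)}\bigl(k|Df_z|^2+|Df_{\bz}|^2\bigr)\,dm\ \le\ \pi\,\Phi(r)\,r^{2\gamma}\ \le\ \pi\,\Phi(R)\,r^{2\gamma}.
\]
The number $\Phi(R)$ is bounded independently of $z_0\in X$, because $j_f\in L^1_{\loc}$ and $|u(R)|\le\frac2R\max_{\partial\D_R}|f|$.

Morrey's lemma \cite[Theorem 7.19]{GT}, together with the Cauchy--Schwarz inequality, states that $w\in W^{1,2}_{\loc}(\Omega)$ lies in $C^{\gamma}_{\loc}(\Omega)$ whenever $r^{-2\gamma}\int_{\D(z_0,r)}|Dw|^2\,dm$ is bounded for small $r$, locally uniformly in $z_0$. Applying it to $w=f_z$ and $w=f_{\bz}$ finishes the proof.
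\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{second}, Theorem \ref{general} applies to $f$. Finally, $\alpha_K\le\frac4{3K+1}\le\frac3{2K+1}$ because $K\ge1$.
\end{proof}

\begin{rem}
The Schauder theory of \cite{ACFJK20} uses the energy decay in scale invariant form, and this also follows from Lemma \ref{monotone}. Take $z_0=0$ and $w=f_z-R^{-2}\,\bz^{\,2}f_{\bz}$. Then $w_1(R)=u(R)$ and $|w_z|\le|Df_z|$. By the divergence theorem $\int_{\D_R}w_z\,dm=\pi R\,w_1(R)$, so the Cauchy--Schwarz inequality and Lemma \ref{distortion} give
\[
k\,|u(R)|^2\le\frac k\pi\int_{\D_R}|Df_z|^2\,dm\le E(R).
\]
Thus $\Phi(R)\le2R^{-2\gamma}E(R)$, and
\[
\int_{\D_r}j_f\,dm\le2\Bigl(\frac rR\Bigr)^{2\gamma}\int_{\D_R}j_f\,dm,\qquad 0<r\le R.
\]
By Lemma \ref{distortion}, $j_f$ is comparable to $|D^2f|^2$, with constants depending only on $k\in(0,1)$.
\end{rem}

\end{document}
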